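\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,amscd}

\title{Mather multiplier ideals and morphisms of finite Tor-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020\,\emph{Mathematics Subject Classification}. Primary 14F18; Secondary 14B05, 13D05.}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hj}{\widehat{\mathcal J}}
\newcommand{\hk}{\widehat K}
\newcommand{\Kd}{K^{\diamond}}
\newcommand{\kd}{k^{\diamond}}
\newcommand{\adj}{\widehat{\operatorname{adj}}{}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\tf}{\mathrm{tf}}
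\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Jac}{\mathrm{Jac}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We extend the local vanishing theorem and the restriction theorems of Ein, Ishii and Musta\c{t}\u{a} for Mather multiplier ideals. The restriction theorem holds for every morphism of finite Tor-dimension between varieties with arbitrary singularities, in particular for every flat morphism. For a subvariety of finite projective dimension, local vanishing survives a twist by any symmetric power of the conormal sheaf, and restriction becomes an equality for adjoint ideals. The same results hold for integral proper intersections in a smooth variety with no Cohen--Macaulay hypothesis, which answers a question of those authors. For any subvariety meeting the smooth locus we determine the exact correction term.
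\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to compare the Mather multiplier ideals of two singular varieties related by a morphism. These ideals were introduced by Ein, Ishii and Musta\c{t}\u{a} \cite{EIM} and by de Fernex and Docampo \cite{dFD}. In the restriction theorems of \cite{EIM}, a subvariety is always cut out by something that lives in a smooth ambient space. We show that an intrinsic homological condition, finite Tor-dimension, is enough, and that it also yields a stronger local vanishing theorem. We work over an algebraically closed field $k$ of characteristic zero.

Let $\fb$ be a nonzero ideal on a variety $X$, let $f\colon Y\to X$ be a log resolution of $\Jac_X\cdot\fb$, and write $\fb\cdot\cO_Y=\cO_Y(-Z)$. We put $\Kd_{Y/X}=\hk_{Y/X}-J_{Y/X}$, the Mather discrepancy divisor minus the divisor of the Jacobian ideal. For $t\in\mathbf R_{\geq0}$, the direct image of $\cO_Y(\Kd_{Y/X}-\lfloor tZ\rfloor)$ is the Mather multiplier ideal $\hj(X,\fb^t)$. The main theorem of \cite{EIM} says that the higher direct images of this sheaf vanish. For a subvariety $X\subset B$ and an ideal $\fa$ on $B$ with $\fa_X:=\fa\cdot\cO_X\neq0$, the inclusion
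\begin{equation}\label{i-res}
\hj(X,\fa_X^t)\subseteq\hj(B,\fa^t)\cdot\cO_X
\end{equation}
is proved there in three cases, always with $X\cap B_\reg\neq\emptyset$: when $B$ is smooth, when $X$ is a hyperplane section of $B$, and when $X=B\cap H$ is a proper intersection of Cohen--Macaulay subvarieties of a smooth variety. It fails in general, and \cite[Question~3.11]{EIM} asks whether the Cohen--Macaulay hypothesis can be removed from the third case.

Our results concern a morphism of varieties $g\colon X\to B$ of one of the following kinds.
\begin{enumerate}
\item[(a)] $g$ has finite Tor-dimension. For instance, $g$ is flat, or $g$ is a closed embedding and $\cO_X$ has locally finite projective dimension over $\cO_B$.
\item[(b)] $g$ is the projection from $X=B\times_AH$, where $A$ is a smooth variety, $H$ is any variety, and $\dim X=\dim B+\dim H-\dim A$.
\end{enumerate}
We prove that (\ref{i-res}) holds for every such morphism (Theorem~\ref{restriction}). Case (a) contains the three restriction theorems of \cite{EIM}, and case (b) gives a positive answer to their question. Suppose in addition that $g$ is a closed embedding of codimension $e\geq1$, with ideal $I_X$. Then, for every $f$ as above, the quotient $\cN$ of $f^*(I_X/I_X^2)$ by its torsion is locally free, and
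\begin{equation}\label{i-van}
R^if_*\big(\Sym^m\cN\otimes\cO_Y(\Kd_{Y/X}-\lfloor tZ\rfloor)\big)=0\quad\text{for all }i>0\text{ and }m\geq0
\end{equation}
(Theorem~\ref{vanishing}). The vanishing theorem of \cite{EIM} is the case $m=0$. Moreover, (\ref{i-res}) is refined by an exact sequence
\begin{equation}\label{i-adj}
0\longrightarrow\hj(B,I_X^e\fa^t)\longrightarrow\adj_X(B,\fa^t)\longrightarrow\hj(X,\fa_X^t)\longrightarrow0,
\end{equation}
whose middle term is an adjoint ideal contained in $\hj(B,\fa^t)$. As applications, $J$-canonical singularities descend along all the morphisms above, $\Jac_X$ is integral over $\Jac_B\cdot\cO_X$, and (\ref{i-res}) is an equality for flat morphisms with $J$-canonical fibers.

To prove these results we attach an effective divisor on $Y$, the \emph{different}, to any morphism whose image meets $B_\reg$. It measures how much of the torsion in the pull-back of $\Omega_B$ dies in the pull-back of $\Omega_X$. Once the different is subtracted from $\Kd_{Y/X}$, the statements (\ref{i-res}), (\ref{i-van}) and (\ref{i-adj}) hold, on a high enough resolution, without (a) or (b). The heart of the paper is the proof that the different is zero in case (a). In case (b) this is a count of ranks, but deformations can be obstructed, so even a flat family need not extend over a smooth variety containing its base. Without a hypothesis, all three statements fail for a linear space in a quadric cone. In fact, (\ref{i-adj}) holds for all $\fa$ and $t$ if and only if the different is zero. When $X$ is locally a complete intersection, this happens if and only if (a) holds (Proposition~\ref{converse}).

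Adjoint ideals in higher codimension are due to Takagi \cite{Tak}. For smooth $B$, the sequence (\ref{i-adj}) was obtained by Eisenstein \cite{Eis} when $X$ is $\mathbf Q$-Gorenstein, and is implicit in \cite{EIM} for all $X$; Li \cite{Li} has an analytic version. Adjunction and its inversion for the discrepancies $\Kd$ are studied in \cite[\S4]{dFD} and \cite{Ish}, and global vanishing theorems on Gorenstein varieties in \cite{Niu}. Our Section~2 adapts the method of factorizing resolutions from \cite{Eis} and \cite{EIM}. The passage to a projective bundle in the proof of (\ref{i-van}) is the usual proof of Griffiths vanishing \cite[\S7.3]{Laz}. The main new ingredient is Lemma~\ref{key}. It is an analogue, with coefficients in a discrete valuation ring, of results of Avramov \cite{Av1,Av2} with coefficients in a field. Its proof borrows an idea from the theory of support varieties: homological dimension over a hypersurface is unchanged by a suitable perturbation of the equation (see \cite{AI}).

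\section{Definition of the different}

Varieties are integral, separated and of finite type over $k$, and resolutions are projective. The Jacobian ideal of an $n$-dimensional variety $X$ is $\Jac_X=\Fitt_n(\Omega_X)$. On a log resolution $f\colon Y\to X$ of $\Jac_X$, the divisors $J_{Y/X}$ and $\hk_{Y/X}$ are defined by
$$\Jac_X\cdot\cO_Y=\cO_Y(-J_{Y/X}),\qquad \operatorname{Im}(f^*\Omega^n_X\to\omega_Y)=\omega_Y(-\hk_{Y/X}).$$
For a prime divisor $E$ on $Y$, we write $\kd_E(X)$ for its coefficient in $\Kd_{Y/X}$ and $V_E$ for the valuation ring $\cO_{Y,E}$. If $h\colon Y'\to Y$ gives a higher log resolution, then $\Kd_{Y'/X}=K_{Y'/Y}+h^*\Kd_{Y/X}$.

We use two results of \cite{EIM}, numbered as in the arXiv version. First, $\hj(X,\fb^t)$ is an ideal of $\cO_X$ and is independent of $f$ \cite[Remark~2.5, Corollary~2.14]{EIM}. Thus its sections on an open set are the rational functions $u$ such that
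\begin{equation}\label{val}
\ord_E(u)+\kd_E(X)+1>t\ord_E(\fb)
\end{equation}
for all prime divisors $E$ over that open set. Second, the invertible sheaf on $Y$ whose direct image defines a mixed ideal $\hj(X,\fb_1^{t_1}\cdots\fb_r^{t_r})$ has no higher direct images \cite[Theorem~3.5, Remark~3.6]{EIM}. Our statements are written for one ideal, and their proofs apply equally to such products.

The torsion of a module or sheaf $M$ is denoted by $M^\tor$, and $M^\tf=M/M^\tor$. For a discrete valuation ring $V$ and a morphism $\Spec V\to X$, the pull-back of $\Omega_X$ is written $\Omega_X\otimes V$. If the generic point maps to $X_\reg$, this module has rank $n$. Since Fitting ideals commute with base change, we then have
\begin{equation}\label{length}
\ell\big((\Omega_X\otimes V)^\tor\big)=\ord_V(\Jac_X).
\end{equation}

\begin{defn}
Let $g\colon X\to B$ be a morphism of varieties whose image meets $B_\reg$. For a prime divisor $E$ over $X$, put
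$$d_E(g)=\ell\Big(\ker\big((\Omega_B\otimes V_E)^\tor\to\Omega_X\otimes V_E\big)\Big).$$
The \emph{different} of $g$ on a resolution $Y$ of $X$ is $D_Y=\sum_{E\subset Y}d_E(g)E$. We denote by $\hj_g(X,\fb^t)$ the subsheaf of $\hj(X,\fb^t)$ obtained by replacing $\kd_E(X)$ with $\kd_E(X)-d_E(g)$ in (\ref{val}). A morphism \emph{has trivial different} if its image meets $B_\reg$ and $d_E(g)=0$ for all $E$ over $X$.
\end{defn}

\begin{rem}\label{basic}
By (\ref{length}) we have $0\leq d_E(g)\leq\ord_E(\Jac_B)$, so $D_Y$ is a finite sum. The upper bound is attained if $X$ is smooth.

Locally, $g$ factors through a closed embedding $X\subsetneq B'=B\times\mathbf A^r$. This embedding has the same different as $g$, because $\Omega_{B'}\otimes V=(\Omega_B\otimes V)\oplus V^r$. Taking the product of a log resolution with $\mathbf A^r$ also shows that $\hj(B',\fa_{B'}^t)=\hj(B,\fa^t)\cdot\cO_{B'}$.
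\end{rem}

\begin{lem}\label{conormal}
Let $\fp\subseteq\fq$ be prime ideals in a polynomial ring $Q$ over $k$, defining varieties $B\supseteq X$. Let $V$ be a discrete valuation ring, and suppose that $\Spec V\to X$ sends the generic point to $X_\reg\cap B_\reg$. Then
$$(\fp\otimes_QV)^\tf\longrightarrow(\fq\otimes_QV)^\tf$$
is injective, and the torsion of its cokernel is isomorphic to the kernel of $(\Omega_B\otimes V)^\tor\to\Omega_X\otimes V$.
\end{lem}

\begin{proof}
By smoothness, the conormal maps from $\fp\otimes V$ and $\fq\otimes V$ to the free module $\Omega_Q\otimes V$ are generically injective. Their images are therefore $(\fp\otimes V)^\tf\subseteq(\fq\otimes V)^\tf$, and their cokernels are $\Omega_B\otimes V$ and $\Omega_X\otimes V$. Hence the cokernel in the statement is the kernel of $\Omega_B\otimes V\to\Omega_X\otimes V$. Now take torsion submodules.
\end{proof}

From here through Proposition~\ref{sequence}, $g\colon X\hookrightarrow B$ is the inclusion of a closed subvariety of codimension $e\geq1$ that meets $B_\reg$. Given a resolution $f\colon Y\to X$, we put $\cN=(f^*(I_X/I_X^2))^\tf$.

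\begin{defn}
A log resolution $f\colon Y\to X$ of $\Jac_X$ is \emph{adapted} if either $g$ has trivial different, or both $\cN$ and $\Jac_B\cdot\cO_Y$ are locally free.
\end{defn}

\begin{lem}\label{adapted}
Let $f\colon Y\to X$ be adapted.
\begin{enumerate}
\item[(i)] The sheaf $\cN$ is locally free of rank $e$.
\item[(ii)] If $B$ is affine, there is a globally generated invertible sheaf $\cL$ with
$$\cO_Y(\Kd_{Y/X}-D_Y)\simeq\omega_Y\otimes\det\cN\otimes\cL.$$
\item[(iii)] If $f$ is a log resolution of $\Jac_X\cdot\fb$ and $\fb\cdot\cO_Y=\cO_Y(-Z)$, then
$$\hj_g(X,\fb^t)=f_*\cO_Y(\Kd_{Y/X}-D_Y-\lfloor tZ\rfloor).$$
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $B$ is affine, and we use the notation of Lemma~\ref{conormal}. Put $\cN_B=(\fp\otimes_Q\cO_Y)^\tf$ and $\cN_X=(\fq\otimes_Q\cO_Y)^\tf$. As in that lemma, these are the kernels of the surjections from $\Omega_Q\otimes\cO_Y$ to $f^*g^*\Omega_B$ and $f^*\Omega_X$. We have $\cN=(\cN_X/\cN_B)^\tf$.

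By \cite[Lemma~1]{Lip}, a coherent sheaf whose first nonzero Fitting ideal is invertible has projective dimension at most one. Hence $\cN_X$ is locally free, and so is $\cN_B$ if $\Jac_B\cdot\cO_Y$ is invertible. Suppose instead that $g$ has trivial different. For every prime divisor $E$ over $Y$ we have $\cN_X\otimes V_E=(\fq\otimes V_E)^\tf$, so $(\cN_X/\cN_B)\otimes V_E$ is free of rank $e$ by Lemma~\ref{conormal}. The ideal $\Fitt_e(\cN_X/\cN_B)$ thus has order zero along every $E$, and is the unit ideal. It follows that $\cN_X/\cN_B$ is locally free of rank $e$. In both cases, $\cN_X$, $\cN_B$ and $\cN$ are all locally free. This proves (i).

Let $\cK$ be the kernel of $\cN_X\to\cN$. Then $\cK/\cN_B=(\cN_X/\cN_B)^\tor$, so $D_Y$ is the divisor of zeros of $\det\cN_B\to\det\cK$ by Lemma~\ref{conormal}. Therefore
$$\det\cN_X\simeq\det\cN\otimes\det\cN_B\otimes\cO_Y(D_Y).$$
Along a prime divisor on $Y$, the lengths of the kernel and cokernel of $f^*\Omega_X\to\Omega_Y$ are the coefficients of $J_{Y/X}$ and $\hk_{Y/X}$. Taking determinants of coherent sheaves on $Y$, we get
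$$\cO_Y(\Kd_{Y/X})\simeq\omega_Y\otimes\det(f^*\Omega_X)^{-1}\simeq\omega_Y\otimes\det\cN_X.$$
This gives (ii) with $\cL=\det\cN_B$, since $\cN_B$ is globally generated.

If $h\colon Y'\to Y$ gives a higher log resolution, the sheaves $\cN_X$, $\cN_B$, $\cN$ and $\cK$ on $Y'$ are the pull-backs of those on $Y$. Hence $D_{Y'}=h^*D_Y$. Since $h_*\cO_{Y'}(K_{Y'/Y}-\lfloor th^*Z\rfloor)=\cO_Y(-\lfloor tZ\rfloor)$ by \cite[Lemma~9.2.19]{Laz}, the direct image in (iii) is the same for $Y$ and $Y'$. Every prime divisor over $X$ appears on some $Y'$, and (iii) follows.
\end{proof}

Fix an ideal $\fa$ on $B$ with $\fa_X\neq0$, and let $\mathfrak j\subseteq\cO_B$ be the inverse image of $\Jac_X$. By the theorem of Bravo and Villamayor \cite{BV}, in the form given in \cite[Lemma~3.1, Corollary~3.2]{Eis} and \cite[Lemma~2.11]{EIM}, there is a \emph{factorizing resolution} $\pi\colon\overline B\to B$ with the following properties. It is a log resolution of $\fa\cdot\Jac_B\cdot\mathfrak j$ and an isomorphism over the generic point of $X$. The strict transform $Y$ of $X$ is smooth and transversal to the normal crossing divisor of the resolution. Finally,
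$$I_X\cdot\cO_{\overline B}=I_Y\cdot\cO_{\overline B}(-\Gamma)$$
for an effective divisor $\Gamma$ supported on the exceptional locus. We put $f=\pi|_Y$. The next formula is a variant of \cite[Lemmas~4.4 and~6.3]{Eis}.

\begin{lem}\label{adjunction}
We have $\cN\simeq(I_Y/I_Y^2)\otimes\cO_Y(-\Gamma)$, the resolution $f$ is adapted, and
$$(\Kd_{\overline B/B}-e\Gamma)|_Y=\Kd_{Y/X}-D_Y.$$
\end{lem}

\begin{proof}
The factorization of $I_X\cdot\cO_{\overline B}$ gives a surjection from $f^*(I_X/I_X^2)$ onto the locally free sheaf $(I_Y/I_Y^2)\otimes\cO_Y(-\Gamma)$. It is generically an isomorphism, which proves the first two assertions.

Let $E$ be a prime divisor on $Y$, and $V=V_E$. Consider the diagram of free $V$-modules with exact rows, where $P$ is defined as a kernel:
$$\minCDarrowwidth14pt
\begin{CD}
0@>>>P@>>>(\Omega_B\otimes V)^\tf@>>>(\Omega_X\otimes V)^\tf@>>>0\\
@.@V{\alpha}VV@VVV@VVV@.\\
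0@>>>(I_Y/I_Y^2)\otimes V@>>>\Omega_{\overline B}\otimes V@>>>\Omega_Y\otimes V@>>>0.
\end{CD}$$
The vertical maps are generically isomorphisms. Comparing their determinants gives
$$\ell(\coker\alpha)=\ord_E(\hk_{\overline B/B}|_Y)-\ord_E(\hk_{Y/X}).$$
Let $P'\subseteq P$ be the submodule generated by the differentials of the elements of $I_X$. It is the image of $\ker(\Omega_B\otimes V\to\Omega_X\otimes V)$. By the snake lemma, $P/P'$ is the cokernel of $(\Omega_B\otimes V)^\tor\to(\Omega_X\otimes V)^\tor$. So (\ref{length}) gives
$$\ell(P/P')=\ord_E(\Jac_X)-\ord_E(\Jac_B)+d_E(g).$$
If $\gamma$ is a local equation of $\Gamma$, generators of $I_X$ can be written as $\gamma h_i$, where the $h_i$ generate $I_Y$. Since $d(\gamma h_i)=\gamma\,dh_i$ along $Y$, we have $\alpha(P')=\gamma\cdot(I_Y/I_Y^2)\otimes V$. Hence $e\ord_E(\Gamma|_Y)=\ell(\coker\alpha)+\ell(P/P')$. This is the asserted equality along $E$.
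\end{proof}

Write $\fa\cdot\cO_{\overline B}=\cO_{\overline B}(-\overline Z)$ and $Z=\overline Z|_Y$. For an integer $m\geq0$, put
$$G_m=\Kd_{\overline B/B}-(e+m)\Gamma-\lfloor t\overline Z\rfloor.$$

\begin{defn}
The \emph{Mather adjoint ideals} of $\fa^t$ along $X$ are
$$\adj^{(m)}_X(B,\fa^t)=\pi_*\big(I_Y^m\cdot\cO_{\overline B}(G_m)\big).$$
We omit the superscript when $m=0$. As $\Gamma$ is effective, they are all contained in $\hj(B,\fa^t)$.
\end{defn}

\begin{rem}\label{adjval}
Let $\psi\colon\widetilde B\to\overline B$ be the blow-up of $Y$, put $T=\psi^{-1}(Y)$, and let $W=T+\psi^*\Gamma$ be the divisor defined by $I_X$. By transversality, $\pi\circ\psi$ is a log resolution of $\Jac_B\cdot I_X\cdot\fa$, and
\begin{equation}\label{blowup}
\psi^*G_m-(m+1)T=\Kd_{\widetilde B/B}-(e+m)W-\lfloor t\psi^*\overline Z\rfloor.
\end{equation}
The boundary $T+\{t\psi^*\overline Z\}$ has simple normal crossings, and $T$ is its only component with coefficient one. So every divisor other than $T$ has positive log discrepancy with respect to it. It follows that $\adj^{(m)}_X(B,\fa^t)$ consists of the functions $u$ with $\ord_T(u)\geq m$ and
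$$\ord_F(u)+\kd_F(B)+1>(e+m)\ord_F(I_X)+t\ord_F(\fa)$$
for all prime divisors $F\neq T$ over $B$. In particular, it does not depend on $\pi$.
\end{rem}

\begin{prop}\label{sequence}
For every $m\geq0$ there is an exact sequence
\begin{multline*}
0\longrightarrow\hj(B,I_X^{e+m}\fa^t)\longrightarrow\adj^{(m)}_X(B,\fa^t)\\
\longrightarrow f_*\big(\Sym^m\cN\otimes\cO_Y(\Kd_{Y/X}-D_Y-\lfloor tZ\rfloor)\big)\longrightarrow0.
\end{multline*}
In particular, $\adj_X(B,\fa^t)\cdot\cO_X=\hj_g(X,\fa_X^t)$.
\end{prop}

\begin{proof}
Let $\mathcal F=I_Y^{m+1}\cdot\cO_{\overline B}(G_m)$. Transversality gives $\lfloor t\overline Z\rfloor|_Y=\lfloor tZ\rfloor$. By Lemma~\ref{adjunction}, the quotient of $I_Y^m\cdot\cO_{\overline B}(G_m)$ by $\mathcal F$ is therefore
$$\Sym^m\cN\otimes\cO_Y(\Kd_{Y/X}-D_Y-\lfloor tZ\rfloor).$$
Since $R\psi_*\cO_{\widetilde B}(-(m+1)T)=I_Y^{m+1}$, the sheaf $\mathcal F$ is the derived direct image under $\psi$ of the invertible sheaf defined by (\ref{blowup}). The local vanishing theorem of \cite{EIM} for $\pi\circ\psi$ shows that $R^1\pi_*\mathcal F=0$, and $\pi_*\mathcal F=\hj(B,I_X^{e+m}\fa^t)$ by definition. This gives the sequence. For $m=0$ the surjection is restriction of functions, and its target is $\hj_g(X,\fa_X^t)$ by Lemma~\ref{adapted}(iii).
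\end{proof}

\begin{cor}\label{general}
Let $g\colon X\to B$ be any morphism of varieties whose image meets $B_\reg$. If $\fa$ is an ideal on $B$ with $\fa_X\neq0$, then for all $t\in\mathbf R_{\geq0}$
$$\hj_g(X,\fa_X^t)\subseteq\hj(B,\fa^t)\cdot\cO_X.$$
\end{cor}

\begin{proof}
Remark~\ref{basic} reduces this to the case of a closed embedding. There it follows from Proposition~\ref{sequence}, since $\adj_X(B,\fa^t)\subseteq\hj(B,\fa^t)$.
\end{proof}

\begin{rem}
For the diagonal $g\colon X\to X\times X$, the map on torsion is the addition map on two copies of $(\Omega_X\otimes V_E)^\tor$. Hence $d_E(g)=\ord_E(\Jac_X)$. Together with the K\"unneth formula, this case of Corollary~\ref{general} is the Subadditivity Theorem \cite[Theorem~3.14]{EIM}.
\end{rem}

\begin{exmp}\label{quadric}
Let $n\geq3$, let $B\subset\mathbf A^{2n}$ be the quadric $\sum_{i=1}^nx_iy_i=0$, and let $X\simeq\mathbf A^n$ be defined by $y_1=\dots=y_n=0$. If $\fm$ is the ideal of the origin in $X$, then $d_E(g)=\ord_E(\fm)$ by Remark~\ref{basic}. The prime ideal $\fa=(x_1,\dots,x_n)$ defines a subvariety of codimension $n-1$ that meets $B_\reg$, so $\hj(B,\fa^{n-1})\subseteq\fa$. But $\hj(X,\fm^{n-1+\lambda})=\cO_X$ for $0\leq\lambda<1$. Thus (\ref{i-res}) fails, and in Corollary~\ref{general} the different cannot be multiplied by any $\lambda<1$.
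\end{exmp}

\section{The twisted vanishing theorem and applications}

We begin with the algebraic statement that forces the different to vanish. We use differential graded (dg) algebras and modules as in \cite[\S\S1--2]{Av3}. Differentials have degree $-1$, and algebras are graded-commutative.

\begin{lem}\label{key}
Let $Q$ be a Noetherian ring containing $\mathbf Q$, let $\fp\subseteq\fq$ be ideals, and put $R=Q/\fp$ and $S=Q/\fq$. Let $S\to V$ be a homomorphism to a discrete valuation ring with fraction field $K$. Suppose that some finitely generated $S$-module $M$ has finite projective dimension over $R$ and satisfies $M\otimes_SK\neq0$. Then
$$(\fp\otimes_QV)^\tf\longrightarrow(\fq\otimes_QV)^\tf$$
is a split injection.
\end{lem}

\begin{proof}
Let $\varpi$ be a uniformizer of $V$ and $\kappa$ its residue field. Both modules are free of finite rank, so it is enough to prove injectivity modulo $\varpi$. Suppose that this fails. Then there is $\phi\in\fp\otimes V$ whose class in $(\fp\otimes V)^\tf$ is part of a basis, and there is $\phi'\in\fq\otimes V$, such that
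\begin{equation}\label{bad}
\phi-\varpi\phi'\ \text{ is a torsion element of }\fq\otimes V.
\end{equation}
Choose a $Q$-linear map $\chi\colon\fp\to V$ whose $V$-linear extension sends $\phi$ to $1$. We will construct a complex of finite free $V$-modules whose homology is bounded over $\kappa$ and unbounded over $K$, which is impossible.

By successively adjoining variables that kill cycles, we obtain dg algebras $Q\subseteq\cR\subseteq\cS$ with quasi-isomorphisms $\cR\to R$ and $\cS\to S$. Here $\cR$ is a free graded-commutative algebra over $Q$, and $\cS$ is one over $\cR$, on variables of positive degree, finitely many in each degree. In the same way we obtain a quasi-isomorphism $P\to M$ of dg $\cS$-modules, where $P$ is free as a graded module on generators of nonnegative degree, finitely many in each degree. Since $P$ is bounded below and free as a graded $\cR$-module, the map $P\to R\otimes_\cR P$ is a quasi-isomorphism. Thus $R\otimes_\cR P$ is a free resolution of $M$ over $R$.

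Let $\Lambda=V\oplus Vx$ be the exterior algebra on an element $x$ of degree one, with zero differential. Define $\cR\to\Lambda$ to be the map $Q\to V$ in degree zero, the map $\xi\mapsto\chi(d\xi)x$ in degree one, and zero in higher degrees. It is multiplicative because $\chi$ is $Q$-linear. It commutes with the differentials because $\fp$ maps to zero in $V$ and $d^2=0$. Put
$$U=\Lambda\otimes_\cR\cS,\qquad C=\Lambda\otimes_\cR P.$$
Then $C$ is a dg module over the dg algebra $U$. It is free as a graded $\Lambda$-module, each $C_i$ is a finite free $V$-module, and
\begin{equation}\label{modx}
C/xC=V\otimes_R(R\otimes_\cR P),\qquad H_0(C)=V\otimes_RM.
\end{equation}

We have $U_0=V$, and every element of $U_1$ is a cycle since $\fq$ maps to zero in $V$. The differential identifies $\cS_1/d\cS_2$ with $\fq$. Hence $\cS\to U$ induces a $V$-linear map $\sigma\colon\fq\otimes V\to H_1(U)$. By construction $\sigma(a\otimes1)=\chi(a)[x]$ for $a\in\fp$, so $\sigma(\phi)=[x]$. Let $v\in U_1$ represent $\sigma(\phi')$, and put
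$$y=x-\varpi v.$$
By (\ref{bad}), the class of $y$ in $H_1(U)$ is torsion. So $y=dw$ for some $w\in U_2\otimes K$.

Adjoin to $U$ a polynomial variable $z$ of degree two with $dz=y$, and consider
$$C[z]=U[z]\otimes_UC=\bigoplus_{j\geq0}z^jC,\qquad d(z^jc)=jz^{j-1}yc+z^jdc.$$
Each term of this complex is a finite free $V$-module.

Let a bar denote reduction modulo $\varpi$. Then $y$ becomes $x$, and setting $z=0$ defines a map of complexes $\overline C[z]\to\overline C/x\overline C$. We claim that it is a quasi-isomorphism. Filter the source by the subcomplexes $\bigoplus_{i+j\leq p}z^j\overline C_i$, and the target by their images. These filtrations are finite in each degree. The $p$-th graded piece of the source is
$$\cdots\longrightarrow z^2\overline C_{p-2}\xrightarrow{\ 2x\ }z\overline C_{p-1}\xrightarrow{\ x\ }\overline C_p.$$
This is a resolution of $(\overline C/x\overline C)_p$, because $\overline C$ is free over $\kappa\oplus\kappa x$ and $\kappa$ has characteristic zero. The claim follows. By (\ref{modx}),
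$$H_i(\overline C[z])\simeq\Tor_i^R(\kappa,M)=0\quad\text{for }i\gg0.$$
As $H_i(C[z])\otimes\kappa$ injects into $H_i(\overline C[z])$, Nakayama's lemma gives $H_i(C[z])=0$ for $i\gg0$.

Over $K$, on the other hand, $z-w$ is a cycle. Changing the variable, we obtain a direct sum of subcomplexes
$$C[z]\otimes K=\bigoplus_{j\geq0}(z-w)^j\,(C\otimes K),$$
each a shifted copy of $C\otimes K$. So for every $j\geq0$, the space $H_{2j}(C[z])\otimes K$ contains a copy of $H_0(C)\otimes K=M\otimes_SK\neq0$. This is a contradiction.
\end{proof}

A coherent sheaf $\mathcal M$ on $X$ has \emph{finite Tor-dimension over $B$} if, on affine open subsets, it is a module of finite flat dimension over the coordinate ring of $B$. Condition (a) of the introduction says that $\cO_X$ has this property. It always holds if $B$ is smooth.

\begin{thm}\label{trivial}
A morphism of varieties $g\colon X\to B$ has trivial different in each of the following cases.
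\begin{enumerate}
\item[(i)] Some coherent sheaf with support $X$ has finite Tor-dimension over $B$.
\item[(ii)] $g$ is the projection from $X=B\times_AH$, where $H\to A$ is a morphism of varieties as in {\rm(i)}, the image of $X$ in $A$ meets $A_\reg$, and $\dim X=\dim B+\dim H-\dim A$.
\end{enumerate}
In particular, this holds in cases {\rm(a)} and {\rm(b)} of the introduction.
\end{thm}

\begin{proof}
In case (i) we prove slightly more:
\begin{enumerate}
\item[$(*)$] If $V$ is a discrete valuation ring and $\Spec V\to X$ sends the generic point to $X_\reg$, then that point maps to $B_\reg$, and $(\Omega_B\otimes V)^\tor\to\Omega_X\otimes V$ is injective.
\end{enumerate}
We may assume that $X=\Spec S$ and $B=\Spec R_0$, and that the sheaf is given by a module $M$. Write $S$ as a quotient of $R=R_0[u_1,\dots,u_r]$. The Koszul resolution of the diagonal of $\mathbf A^r$ gives a finite resolution of the $R$-module $M$ by direct sums of copies of $R\otimes_{R_0}M$. Hence $M$ has finite flat dimension over $R$. Being finitely generated, it has finite projective dimension. As in Remark~\ref{basic}, we may replace $B$ by $\Spec R$.

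Write $R=Q/\fp$ and $S=Q/\fq$ with $Q$ a polynomial ring. Since $M$ has full support, Lemma~\ref{key} applies. In particular, $\fp\otimes K\to\fq\otimes K$ is injective, where $K$ is the fraction field of $V$. The map $\fq\otimes K\to\Omega_Q\otimes K$ is injective by smoothness. By the Jacobian criterion, $B$ is smooth at the image of $\Spec K$. The rest of $(*)$ now follows from Lemmas~\ref{key} and~\ref{conormal}.

In case (ii), let $V$ be the valuation ring of a prime divisor over $X$. We have an exact sequence
$$\Omega_A\otimes V\xrightarrow{\ \delta\ }(\Omega_B\otimes V)\oplus(\Omega_H\otimes V)\longrightarrow\Omega_X\otimes V\longrightarrow0,$$
and likewise with $k(X)$ in place of $V$. The outer terms have ranks $\dim A$ and $\dim X$. The two middle summands have ranks at least $\dim B$ and $\dim H$. The dimension formula forces equality in both places, and shows that $\ker\delta$ is torsion. In particular, the generic point of $X$ maps to $B_\reg$ and to $H_\reg$.

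Suppose that $\beta\in(\Omega_B\otimes V)^\tor$ maps to zero in $\Omega_X\otimes V$. Then $(\beta,0)=\delta(\alpha)$ for some $\alpha$. This $\alpha$ is torsion, because $\beta$ and $\ker\delta$ are, and it maps to zero in $\Omega_H\otimes V$. By $(*)$ for $H\to A$ we get $\alpha=0$, and so $\beta=0$.
\end{proof}

We can now prove the twisted form of local vanishing.

\begin{thm}\label{vanishing}
Let $X\subsetneq B$ be a closed subvariety whose inclusion is as in Theorem~\ref{trivial}. Let $\fb$ be a nonzero ideal on $X$, and let $f\colon Y\to X$ be any log resolution of $\Jac_X\cdot\fb$, with $\fb\cdot\cO_Y=\cO_Y(-Z)$. Then $\cN=(f^*(I_X/I_X^2))^\tf$ is locally free, and
$$R^if_*\big(\Sym^m\cN\otimes\cO_Y(\Kd_{Y/X}-\lfloor tZ\rfloor)\big)=0$$
for all $i>0$, $m\geq0$ and $t\in\mathbf R_{\geq0}$.

For an arbitrary closed subvariety $X\subsetneq B$ meeting $B_\reg$, the same holds with $\Kd_{Y/X}-D_Y$ in place of $\Kd_{Y/X}$, provided that $f$ is adapted.
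\end{thm}

\begin{proof}
By Theorem~\ref{trivial}, the first assertion is a special case of the second. We may assume that $B$ is affine. Increasing $t$ slightly, we may also assume that it is rational. By Lemma~\ref{adapted}, $\cN$ is locally free of rank $e$ and
$$\cO_Y(\Kd_{Y/X}-D_Y)\simeq\omega_Y\otimes\det\cN\otimes\cO_Y(L)$$
for a base point free divisor $L$. Let $p\colon T=\mathbf P(\cN)\to Y$ be the bundle of rank one quotients, with tautological divisor $\xi$. Put
$$\Delta=(m+e)\xi+p^*L-tp^*Z.$$
The sheaves $\cN$, $\cO_Y(L)$ and $\cO_Y(-Z)$ are globally generated, so $\Delta$ is nef over $X$. It is big over $X$, since it restricts to $\cO(m+e)$ on the generic fiber $\mathbf P^{e-1}$. Its fractional part has simple normal crossing support, as $p$ is smooth. Under these conditions the relative Kawamata--Viehweg theorem \cite[Theorem~1-2-3]{KMM} gives
$$R^i(f\circ p)_*\cO_T(K_T+\lceil\Delta\rceil)=0\quad\text{for }i>0.$$
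Since $\omega_T\simeq p^*(\omega_Y\otimes\det\cN)\otimes\cO_T(-e\xi)$, we have
$$\cO_T(K_T+\lceil\Delta\rceil)\simeq\cO_T(m\xi)\otimes p^*\cO_Y(\Kd_{Y/X}-D_Y-\lfloor tZ\rfloor).$$
We conclude using $Rp_*\cO_T(m\xi)=\Sym^m\cN$ and the projection formula.
\end{proof}

\begin{exmp}
The different cannot be omitted in general. In Example~\ref{quadric}, let $f$ be the blow-up of the origin of $X$, with exceptional divisor $E$. Then $\Kd_{Y/X}=(n-1)E$, and there is an exact sequence of vector bundles
$$0\longrightarrow\cO_Y(E)\longrightarrow\cO_Y^{\oplus n}\longrightarrow\cN\longrightarrow0.$$
Since $\cO_Y((n-1)E)$ has no higher direct images, we find
$$R^{n-2}f_*\big(\cN\otimes\cO_Y(\Kd_{Y/X})\big)\simeq R^{n-1}f_*\cO_Y(nE)\simeq H^{n-1}(\mathbf P^{n-1},\cO(-n))\neq0.$$
\end{exmp}

\begin{thm}[Restriction theorem]\label{restriction}
Let $g\colon X\to B$ be a morphism of varieties of finite Tor-dimension or, more generally, a morphism as in Theorem~\ref{trivial}. For every ideal $\fa$ on $B$ with $\fa_X\neq0$ and every $t\in\mathbf R_{\geq0}$, we have
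$$\hj(X,\fa_X^t)\subseteq\hj(B,\fa^t)\cdot\cO_X.$$
If $g$ is a closed embedding of codimension $e\geq1$, then the sequence {\rm(\ref{i-adj})} is exact, and so $\hj(X,\fa_X^t)=\adj_X(B,\fa^t)\cdot\cO_X$.
\end{thm}

\begin{proof}
Theorem~\ref{trivial} gives $\hj_g(X,\fa_X^t)=\hj(X,\fa_X^t)$. Apply Corollary~\ref{general} and Proposition~\ref{sequence}.
\end{proof}

The following special case answers \cite[Question~3.11]{EIM}. The condition $X\cap B_\reg\neq\emptyset$ imposed there holds automatically.

\begin{cor}[Restriction theorem for proper intersections]
Let $B$ and $H$ be arbitrary closed subvarieties of a smooth variety $A$. Suppose that the scheme $X=B\cap H$ is integral, of dimension $\dim B+\dim H-\dim A$. Then $\hj(X,\fa_X^t)\subseteq\hj(B,\fa^t)\cdot\cO_X$ whenever $\fa_X\neq0$. \qed
\end{cor}

Following \cite{dFD}, a variety is \emph{$J$-canonical} if $\Kd_{Y/X}\geq0$, or equivalently if $\hj(X,\cO_X)=\cO_X$.

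\begin{cor}
Let $g\colon X\to B$ be as in Theorem~\ref{trivial}.
\begin{enumerate}
\item[(i)] If $X$ is $J$-canonical near $x$, then $B$ is $J$-canonical near $g(x)$.
\item[(ii)] $\Jac_X$ is contained in the integral closure of $\Jac_B\cdot\cO_X$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), take $\fa=\cO_B$ in Theorem~\ref{restriction}. For (ii), Theorem~\ref{trivial} and (\ref{length}) give $\ord_E(\Jac_B)\leq\ord_E(\Jac_X)$ for every prime divisor $E$ over $X$.
\end{proof}

For a flat morphism, the inclusion in Theorem~\ref{restriction} can be strict only if some fiber is not $J$-canonical.

\begin{thm}
Let $g\colon X\to B$ be a flat morphism of varieties whose closed fibers are disjoint unions of $J$-canonical varieties. Then for every nonzero ideal $\fa$ on $B$ and every $t\in\mathbf R_{\geq0}$,
$$\hj(X,\fa_X^t)=\hj(B,\fa^t)\cdot\cO_X.$$
\end{thm}

\begin{proof}
By Theorem~\ref{restriction}, we only need the inclusion ``$\supseteq$''. Let $\overline B\to B$ be a log resolution of $\Jac_B\cdot\fa$, with $\fa\cdot\cO_{\overline B}=\cO_{\overline B}(-\overline Z)$. By flatness, $\overline X=X\times_B\overline B$ is a variety, projective and birational over $X$. Let $E$ be a prime divisor on a resolution $Y$ of $\overline X$, and $V=V_E$. We claim that
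\begin{equation}\label{flat}
\kd_E(X)=\kd_E(\overline X)+\ord_E(\Kd_{\overline B/B}),\qquad \kd_E(\overline X)+1>\ord_E(\{t\overline Z\}).
\end{equation}
A local section $u$ of $\hj(B,\fa^t)$ satisfies $\operatorname{div}(u)+\Kd_{\overline B/B}-t\overline Z\geq-\{t\overline Z\}$. So the claim implies (\ref{val}) for $u$ and $\fa_X$, and proves the theorem.

For a generically bijective map of finitely generated $V$-modules, call $\ell(\coker)-\ell(\ker)$ its index. The index is additive under composition. By (\ref{length}), the maps from $\Omega_X\otimes V$ and $\Omega_{\overline X}\otimes V$ to $\Omega_Y\otimes V$ have indices $\kd_E(X)$ and $\kd_E(\overline X)$. Likewise $\Omega_B\otimes V\to\Omega_{\overline B}\otimes V$ has index $\ord_E(\Kd_{\overline B/B})$. By generic smoothness and Theorem~\ref{trivial}, the maps $\Omega_B\otimes V\to\Omega_X\otimes V$ and $\Omega_{\overline B}\otimes V\to\Omega_{\overline X}\otimes V$ are injective. Both have cokernel $\Omega_{X/B}\otimes V$. By the snake lemma, $\Omega_X\otimes V\to\Omega_{\overline X}\otimes V$ also has index $\ord_E(\Kd_{\overline B/B})$. This proves the equality in (\ref{flat}).

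For the inequality, pick a closed point $x$ in the center of $E$ on $\overline X$. Choose coordinates $y_1,\dots,y_b$ at its image in $\overline B$, and $0\leq s<1$, with $\{t\overline Z\}\leq s\operatorname{div}(y_1\cdots y_b)$. Let $X_i\subseteq\overline X$ be defined by $y_1,\dots,y_i$. The $y_i$ form a regular sequence at $x$, and the fiber $X_b$ is integral there. Hence all the $X_i$ are varieties near $x$.

We show by descending induction that $\hj(X_i,(y_{i+1}\cdots y_b)^s)$ is trivial at $x$. For $i=b$ this is the hypothesis. If it holds for $i+1$, then $\adj_{X_{i+1}}(X_i,(y_{i+2}\cdots y_b)^s)$ is trivial at $x$ by Theorem~\ref{restriction}. Since $s<1$, Remark~\ref{adjval} shows that this ideal is contained in $\hj(X_i,(y_{i+1}\cdots y_b)^s)$. The case $i=0$ gives the inequality in (\ref{flat}).
\end{proof}

Finally, we show that the hypothesis for the exact sequence (\ref{i-adj}) cannot be weakened when $X$ is locally a complete intersection.

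\begin{prop}\label{converse}
For a closed subvariety $X\subsetneq B$ meeting $B_\reg$, the following are equivalent:
\begin{enumerate}
\item[(i)] The inclusion $g$ has trivial different.
\item[(ii)] $\adj_X(B,\fa^t)\cdot\cO_X=\hj(X,\fa_X^t)$ for all $t\geq0$ and all $\fa$ with $\fa_X\neq0$.
\end{enumerate}
If $X$ is locally a complete intersection, they are also equivalent to:
\begin{enumerate}
\item[(iii)] The inclusion $g$ has finite Tor-dimension.
\end{enumerate}
\end{prop}

\begin{proof}
Every ideal on an open subset of $X$ is the restriction of an ideal on $B$. So by Proposition~\ref{sequence}, (ii) says that $\hj_g$ and $\hj$ agree for all nonzero ideals on all open subsets of $X$. This clearly follows from (i).

Conversely, assume (ii), and let $E$ be a prime divisor over $X$. After shrinking, $X$ is affine and $E$ lies on a log resolution $f\colon Y\to X$ of $\Jac_X$. The morphism $f$ is the blow-up of an ideal $\fc$, and $\fc\cdot\cO_Y=\cO_Y(-C)$ is ample. For $r\gg0$, the sheaf $\cO_Y(\Kd_{Y/X}-rC)$ has a global section $u$ that generates it at the generic point of $E$. Thus
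$$\ord_E(u)+\kd_E(X)=r\ord_E(\fc).$$
Since $K_{Y'/Y}\geq0$ for every higher resolution $Y'$, we have $u\in\hj(X,\fc^r)$. Hence $u\in\hj_g(X,\fc^r)$, which forces $d_E(g)=0$.

Theorem~\ref{trivial} shows that (iii) implies (i). Suppose that (i) holds and that $X$ is locally a complete intersection. We work locally, in the notation of Lemma~\ref{conormal}, and let $c$ be the height of $\fp$. The module $\fq/\fq^2$ is locally free of rank $c+e$, so $\fq\otimes V_E$ has no torsion. By Lemma~\ref{conormal}, $(I_X/I_X^2)\otimes V_E$ is then free of rank $e$ for every $E$. Hence $\Fitt_e(I_X/I_X^2)=\cO_X$, and $I_X/I_X^2$ is locally free of rank $e$.

At a closed point $x\in X$, the ideal $\fq$ therefore has minimal generators $h_1,\dots,h_{c+e}$ with $h_1,\dots,h_c\in\fp$. They form a regular sequence. The local ring $Q_x/(h_1,\dots,h_c)$ is a domain, because its quotient by the regular sequence $h_{c+1},\dots,h_{c+e}$ is one. It has the same dimension as its quotient $\cO_{B,x}$, so the two are equal. Thus $I_X$ is generated at $x$ by a regular sequence, and (iii) follows.
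\end{proof}

\end{document}
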